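\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[american]{babel}
\usepackage[numbers,sort&compress]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\thmref}[1]{Theorem~\ref{thm:#1}}
\newcommand{\lemref}[1]{Lemma~\ref{lem:#1}}
\newcommand{\secref}[1]{Section~\ref{sec:#1}}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\lcm}{lcm}

\allowdisplaybreaks[2]

\begin{document}

\title{\Large Deterministic Carpooling with Equal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    In the carpool problem of Fagin and Williams, some of $n$ people show up
    each day, and one of them is chosen to drive. A day with $k$ participants
    adds $1/k$ to the fair share of each. The unfairness of a schedule is the
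    largest deviation of a person's number of drives from this share.

    The greedy algorithm has unfairness at most $(n-1)/2$. Coppersmith et al.\
    (ACM Trans.\ Algorithms (2011)) proved that no deterministic online
    algorithm does better if the shares of a day may be arbitrary. For the
    original problem with equal shares, a constant factor has remained between
    the upper and the lower bounds.

    We show that $n/2$ is not the right answer, and we determine the answer to
    within one percent. The greedy algorithm has unfairness at most
    $29n/72<0.403\,n$, whereas every deterministic online algorithm has
    unfairness more than $0.399\,(n-1)$ for $n\ge9$. For cars with three and
    with four seats we close the gap up to an additive constant. The optimal
    unfairness is then $3n/8+O(1)$ and $7n/18+O(1)$, respectively, and the
    greedy algorithm attains it.
\end{abstract}

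\section{Introduction}

The carpool problem is a basic model of fair online scheduling, introduced by
\citet{FW}. There are $n$ people. On each day a group of them travels together,
and an algorithm has to name the driver without knowing the future groups.
Each member of a group of size $k$ owes $1/k$ of a drive; see \citet{Naor} for an
axiomatic justification of this rule. The \emph{balance} of a person is the
number of drives made minus the number owed, and the \emph{unfairness} is the
largest absolute value that a balance ever takes.

Fagin and Williams proposed the \emph{greedy algorithm}, in which a member of
smallest balance drives. They proved that its unfairness is bounded in terms of
$n$ alone. \citet{Ajtai} showed that the optimal unfairness of a deterministic
algorithm is linear in $n$, and that it is $n/4+O(1)$ if all groups are pairs.
For groups of arbitrary size, the best upper bound so far is $(n-1)/2$, and the
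greedy algorithm satisfies it \citep{Ajtai,CNPTW}. \citet{CNPTW} proved that this
bound is optimal in the \emph{generalized} problem, in which an adversary may
divide each day's drive among the participants in any proportions. The lower
bounds for equal shares in \citep{FW,Ajtai,CNPTW} have a smaller leading
constant. The one usually quoted is $n/3-O(1)$, which goes back to a construction
of Coppersmith reported in~\citep{FW}.

This leaves the question whether equal shares are asymptotically as hard as
arbitrary ones, and if not, what unfairness they force. We prove that they are
easier. The greedy algorithm has unfairness at most $29n/72$
(\thmref{upper}). As far as we know, this is the first upper bound for any
deterministic algorithm with a constant below $1/2$. We also prove that every
deterministic algorithm has unfairness more than $0.399\,(n-1)$
(\thmref{lower}), which exceeds all earlier lower bounds known to us. For large
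$n$, the rule of Fagin and Williams is therefore within one percent of optimal.
We do not determine the exact constant for groups of unrestricted size. We do
determine it for groups of at most three and of at most four people, where it is
$3/8$ and $7/18$ (\thmref{seats}).

Both bounds come from the arithmetic of the shares. The balances modulo~$1$ do
not depend on the algorithm, so the adversary can steer them. For the lower
bound we use this once for each prime power. Prescribing residues is also the
method behind the lower bounds for the rotor-router model in
\citep{Integers,Trees}. There the residues are set by an initial configuration,
here by requests. For the upper bound we select two candidates for driving and
decide between them as for a pair. Reductions to pairs are due to \citet{Ajtai},
and bounding the sums of the largest balances is a standard technique, see
\citep{CNPTW}. What we gain is that with equal shares, selecting two candidates
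from a pair causes no error at all. We then bound the remaining error by a
non-convex invariant. All proofs are self-contained.

Recent work on carpooling has concentrated on pairs, and has studied random
requests, randomized algorithms and the dependence on the number of days
\citep{GKKS,BPSS,Lei}. In this paper the algorithms are deterministic and the
number of days is unbounded.


\section{Preliminaries}
\label{sec:preliminaries}

We identify the people with $[n]=\{1,\ldots,n\}$. We write $e_a$ for the unit
vector of a person~$a$ and $\one_S$ for the indicator vector of a set~$S$. For a
vector $z$ and a set $B$, let $z(B):=\sum_{a\in B}z_a$. We abbreviate
$B\cup\{a\}$ and $B\setminus\{a\}$ by $B+a$ and $B-a$. Congruences between
vectors are meant coordinatewise.

The \emph{balance vector} $x\in\R^n$ is initially zero. A \emph{request} is a set
$S\subseteq[n]$ with $|S|\ge2$, since a person traveling alone changes nothing.
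The algorithm answers with a driver $d\in S$, which may depend on the whole
history, and $x$ is replaced by
\begin{equation}
    x+e_d-\frac{1}{|S|}\one_S. \label{eq:step}
\end{equation}
The unfairness of an algorithm is the supremum of $\|x\|_\infty$ over all finite
sequences of requests.

Let $U_k(n)$ be the least unfairness of a deterministic algorithm when all
requests have size at most~$k$. Let $G_k(n)$ be the corresponding unfairness of
the greedy algorithm, with ties broken in the worst possible way. Clearly
$U_k(n)\le G_k(n)$. We drop the index when the size is unrestricted.

A \emph{transfer} of an amount $\tau$ from $a$ to $b$ replaces a vector $z$ by
$z-\tau e_a+\tau e_b$, where we require $0\le\tau\le z_a-z_b$. The result is a
convex combination of $z$ and the vector obtained from $z$ by exchanging two
coordinates. Hence a transfer preserves every system of inequalities of the form
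\[
    z(B)\le f(|B|)\quad\text{for all } B\subseteq[n].
\]

Finally, let $L_k:=\lcm(1,\ldots,k)$. If $r$ is a power of a prime $p$, then
$L_r=pL_{r-1}$, and $L_r/r$ is not divisible by~$p$.


\section{Residue-forcing Theorem}
\label{sec:forcing}

Whoever drives, a request $S$ lowers the balances in $S$ by $1/|S|$ modulo~$1$.
This is all that our lower bounds use, and we record it in a definition.

Let $W$ be a set of people. A finite non-empty family $\F\subseteq\Z^W$ is
\emph{$k$-closed} if all its members have the same coordinate sum and the
following holds. For every $X\in\F$ and every $S\subseteq W$ with
$2\le|S|\le k$, there is an $X'\in\F$ that agrees with $X$ outside $S$ and
satisfies
\[
    X'_a\equiv X_a-L_k/|S| \pmod{L_k}\qquad\text{for all } a\in S.
\]
We say that $X'$ arises from $X$ by \emph{requesting} $S$.

Suppose that an algorithm has finite unfairness on requests of size at most~$k$.
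Multiply all balance vectors that it can reach by $L_k$. This gives a bounded set
of integer vectors, which by~\eqref{eq:step} is a $k$-closed family with
coordinate sum zero. The next lemma produces further closed families.

\begin{lem}\label{lem:closed}
    Let $\F\subseteq\Z^W$ be $k$-closed.
    \begin{enumerate}
        \item[(a)] The family $-\F$ and all integer translates of $\F$ are
        $k$-closed.
        \item[(b)] Let $X\in\F$ and $a\in W$. The restrictions to $W-a$ of all
        $X'\in\F$ with $X'_a=X_a$ form a $k$-closed family.
        \item[(c)] Let $k$ be a power of the prime $p$ and let $t\in\Z$. The family
        \[
            \{(X-t\one_W)/p \mid X\in\F,\ X\equiv t\one_W \!\!\pmod p\}
        \]
        is $(k-1)$-closed, provided that it is non-empty.
    \end{enumerate}
\end{lem}
\begin{proof}
    Requesting $S$ a total of $|S|-1$ times adds $L_k/|S|$ modulo $L_k$ on $S$.
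    This shows that $-\F$ is $k$-closed. The claims about translates and
    restrictions are immediate. For (c), note that $L_k=pL_{k-1}$. For
    $|S|\le k-1$, the number $L_k/|S|$ is $p$ times the integer $L_{k-1}/|S|$.
    So requesting $S$ preserves the residues modulo~$p$, and dividing the
    congruence by $p$ gives the one required.
\end{proof}

With one person more than there are seats, the adversary can prescribe all
residues, subject only to the conservation of their sum.

\begin{thm}[Residue-forcing Theorem]\label{thm:forcing}
    Let $r$ be a power of the prime $p$, let $|W|=r+1$, and let
    $\F\subseteq\Z^W$ be $r$-closed with coordinate sum $\Sigma$. For every
    $\pi\in\Z^W$ with $\pi(W)\equiv\Sigma\pmod p$, there is an $X\in\F$ with
    $X\equiv\pi\pmod p$.
\end{thm}
\begin{proof}
    Let $a,b\in W$ be distinct. Request $W-a$ once and $W-b$ exactly $r-1$ times.
    Modulo $L_r$, this changes the current vector by
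    \[
        -\frac{L_r}{r}\big(r\one_W-e_a-(r-1)e_b\big)
        \equiv\frac{L_r}{r}\,(e_a-e_b).
    \]
    The factor $L_r/r$ is invertible modulo $p$, and the vectors $e_a-e_b$
    generate all vectors with sum zero modulo~$p$.
\end{proof}


\section{The Two-driver Process}
\label{sec:basic}

In this section we prepare the upper bounds. We split the balance vector of the
greedy algorithm into two parts. The first is the error of choosing one of two
candidates. The second is the error of choosing the two candidates, and it
receives no contribution from groups of size two.

Let $\rho_1>\dots>\rho_n$ be the integers from $\lfloor n/2\rfloor$ down to
$-\lfloor n/2\rfloor$, with zero omitted if $n$ is even. Put
$F(j):=\rho_1+\dots+\rho_j$ and
\[
    \Lambda:=\{\lambda\in\Z^n \mid \lambda([n])=0,\
    \lambda(B)\le F(|B|)\text{ for all }B\subseteq[n]\}.
\]
The set $\Lambda$ contains the zero vector and is preserved by transfers of
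integer amounts. Every $\lambda\in\Lambda$ satisfies $\|\lambda\|_\infty\le n/2$.

\begin{lem}\label{lem:pair}
    If $\lambda\in\Lambda$, $a\ne b$ and $\lambda_a\le\lambda_b$, then
    $\lambda+e_a-e_b\in\Lambda$.
\end{lem}
\begin{proof}
    If $\lambda_a<\lambda_b$, this is a transfer. Let $\lambda_a=\lambda_b$. By
    integrality, a constraint can become violated only for a set $B$ with
    $a\in B$, $b\notin B$ and $\lambda(B)=F(|B|)$. For such a set,
    \[
        \lambda(B-a)+\lambda(B+b)=2F(|B|)>F(|B|-1)+F(|B|+1),
    \]
    which contradicts $\lambda\in\Lambda$.
\end{proof}

The \emph{two-driver process} acts on a vector $v\in\R^n$, which is initially
zero. It is scaled by $18$ to keep the numbers in later sections integral. There
are two kinds of \emph{moves}.
\begin{itemize}
    \item A \emph{ride} of size $k\ge3$ acts on a set $S$ of $k$ people. Two
    members of $S$ with the smallest values are \emph{raised} by
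    $\beta:=18-36/k$. The other $k-2$ members are \emph{lowered} by
    $\gamma:=36/k$.
    \item A transfer whose amount is a positive multiple of $18$.
\end{itemize}
Both kinds preserve the coordinate sum. Note that $\beta=6$ and $\gamma=12$ for
$k=3$, and that $\beta\ge9$ for $k\ge4$.

\begin{thm}\label{thm:split}
    Every balance vector that the greedy algorithm reaches on requests of size at
    most $K$ has the form
    \[
        x=\frac{\lambda}{2}+\frac{v}{36},
    \]
    where $\lambda\in\Lambda$ and $v$ is reachable in the two-driver process
    with rides of size at most~$K$.
\end{thm}
\begin{proof}
    We use induction on the number of requests. Write $2x=\lambda+y$ with
    $y=v/18$, and let $S$ be the next request, of size~$k$. Let $a$ and $b$ be two
    members of $S$ with the smallest values in $y$, named so that
    $\lambda_a\le\lambda_b$. Put
    \[
        \lambda':=\lambda+e_a-e_b,\qquad
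        y':=y+e_a+e_b-\frac2k\one_S.
    \]
    Then $\lambda'\in\Lambda$ by \lemref{pair}. For $k=2$ we have $y'=y$, and for
    $k\ge3$ the vector $18y'$ arises from $v$ by a ride. Moreover,
    $\lambda'+y'$ is twice the balance vector that results if $a$ drives.

    Suppose that the greedy algorithm chooses $d\ne a$ instead. Then
    $x_d\le x_a$, and therefore
    \[
        (\lambda'_a-\lambda'_d)+(y'_a-y'_d)\ge2.
    \]
    We have to move two units from $a$ to $d$. Let
    $\tau:=\min\{2,\max\{0,\lambda'_a-\lambda'_d\}\}$. If $\tau>0$, we transfer
    $\tau$ units in $\lambda'$. If $\tau<2$, then $y'_a-y'_d\ge2-\tau$, and we
    transfer the remaining $2-\tau$ units in $y'$. The first operation stays in
    $\Lambda$, and the second is a move of the two-driver process.
\end{proof}


\section{Unfairness of all algorithms}
\label{sec:lower}

In this section we apply \thmref{forcing} to larger and larger groups. The
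outcome is the following bound.

\begin{thm}\label{thm:lower}
    For all $n\ge9$ we have $U(n)\ge U_8(n)>0.399\,(n-1)$.
\end{thm}

For $X\in\Z^W$ with $|W|=m$, define
\[
    V^+(X):=m\max_a X_a-X(W),\qquad V^-(X):=X(W)-m\min_a X_a.
\]
These are non-negative integers, and they do not change when a constant is added
to all coordinates. Let $\mu_k(m)$ be the minimum of $\max_{X\in\F}V^+(X)$ over
all $k$-closed families $\F$ on $m$ people. By \lemref{closed}(a), every such
family also has a member with $V^-(X)\ge\mu_k(m)$. Applying the definition to the
family of an algorithm gives
\begin{equation}
    U_k(n)\ge\frac{\mu_k(n)}{nL_k}. \label{eq:U}
\end{equation}

We shall push one person down, leave this person out of all further requests, and
push another one up. Let $X_a$ be a minimal coordinate of $X$, and let $X'$ have
the same coordinate sum as $X$ and satisfy $X'_a=X_a$. Writing out the
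definitions shows that
\begin{equation}
    (m-1)\,V^+(X')\ \ge\ V^-(X)+m\,V^+(X'|_{W-a}). \label{eq:freeze}
\end{equation}

\begin{lem}\label{lem:growth}
    For all $m\ge3$ we have $\mu_k(m)\ge\dfrac{m}{m-2}\,\mu_k(m-1)$.
\end{lem}
\begin{proof}
    Let $\F$ be $k$-closed on $m$ people, and let $M^+$ and $M^-$ be the maxima of
    $V^+$ and $V^-$ on $\F$. Take an $X\in\F$ with $V^-(X)=M^-$.
    \lemref{closed}(b) and~\eqref{eq:freeze} give
    \[
        (m-1)M^+\ge M^-+m\,\mu_k(m-1).
    \]
    Applied to $-\F$, this is the same inequality with $M^+$ and $M^-$ exchanged.
    Hence $(m-2)\min\{M^+,M^-\}\ge m\,\mu_k(m-1)$.
\end{proof}

The lemma says that $\mu_k(m)/(m(m-1))$ is non-decreasing in $m$. Together
with~\eqref{eq:U}, it yields
\begin{equation}
    U_k(n)\ge\frac{\mu_k(m)}{L_k\,m(m-1)}\,(n-1)
    \qquad\text{for all } n\ge m\ge2. \label{eq:slope}
\end{equation}
Thus a bound for a fixed number of people gives a linear bound for all~$n$. The
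next lemma shows that every prime power increases the bound on the slope.

\begin{lem}\label{lem:prime}
    If $r$ is a power of the prime $p$, then
    \[
        \mu_r(r+1)\ \ge\ p\,\frac{r+1}{r-1}\,\mu_{r-1}(r)+(p-1)(r+1).
    \]
\end{lem}
\begin{proof}
    Put $\mu:=\mu_{r-1}(r)$. Let $\F$ be $r$-closed on a set $W$ of $r+1$ people,
    with coordinate sum $\Sigma$. As $r+1\equiv1\pmod p$, \thmref{forcing} applies
    to $\pi=\Sigma\,\one_W$. So some member of $\F$ is constant modulo~$p$. By
    \lemref{closed}(c) and \lemref{growth}, there is an $X\in\F$ that is constant
    modulo $p$ and satisfies
    \begin{equation}
        V^-(X)\ \ge\ p\,\mu_{r-1}(r+1)\ \ge\ p\,\frac{r+1}{r-1}\,\mu.
        \label{eq:down}
    \end{equation}

    Fix a minimal coordinate $X_a$, and let $\F'$ be the $r$-closed family on
    $W-a$ given by \lemref{closed}(b). Let $\Sigma'$ be its coordinate sum.
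    Requesting all of $W-a$ adds the constant $-L_r/r$ modulo $p$, and this
    constant is non-zero. Hence for each $t\in\{0,\ldots,p-1\}$, some member of
    $\F'$ is congruent to $t$ in every coordinate. \lemref{closed}(c) now gives an
    $(r-1)$-closed family $\F_t$ on $r$ people with coordinate sum
    $(\Sigma'-rt)/p$.

    All members $Y\in\F_t$ satisfy $V^+(Y)\equiv-(\Sigma'-rt)/p\pmod r$, and one
    of them satisfies $V^+(Y)\ge\mu$. As $t$ varies, we obtain $p$ residue classes
    modulo $r$ with spacing $r/p$. One of these classes has no element in the
    interval $[\mu,\mu+r-r/p)$. For the corresponding $t$, there is a $Y\in\F_t$
    with $V^+(Y)\ge\mu+r-r/p$. In other words, there is an $X'\in\F$ with
    $X'_a=X_a$ and
    \[
        V^+(X'|_{W-a})\ge p\mu+r(p-1).
    \]
    Inserting this and~\eqref{eq:down} into~\eqref{eq:freeze}, we get
    \[
        r\,V^+(X')\ \ge\ p\,\frac{r+1}{r-1}\,\mu+(r+1)\big(p\mu+r(p-1)\big).
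    \]
    Division by $r$ gives the claim.
\end{proof}

\begin{proof}[Proof of \thmref{lower}]
    We start from $\mu_1(2)\ge0$ and apply \lemref{prime} for $r=2,3,4,5,7,8$,
    rounding up to an integer each time. For the step from $5$ to $6$ we use that
    $L_6=L_5$. Thus every $6$-closed family is $5$-closed, and \lemref{growth}
    gives $\mu_6(7)\ge\frac75\mu_5(6)$. The resulting bounds are
    \begin{equation}
        \begin{array}{c|ccccccc}
            k & 2&3&4&5&6&7&8\\ \hline
            L_k & 2&6&12&60&60&420&840\\
            \mu_k(k+1)\ge & 3&26&92&714&1000&9382&24135
        \end{array}
        \label{eq:table}
    \end{equation}
    Now~\eqref{eq:slope} with $k=8$ and $m=9$ gives the slope
    $24135/(840\cdot72)>0.399$.
\end{proof}


\section{Fairness of the greedy algorithm}
\label{sec:upper}

We now show that the greedy algorithm comes close to the bound of the previous
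section.

\begin{thm}\label{thm:upper}
    For all $n\ge4$ we have $G(n)\le\dfrac n4+\dfrac{11(n-1)}{72}<\dfrac{29}{72}\,n$.
\end{thm}

By \thmref{split}, it suffices to bound the two-driver process. A \emph{profile}
is a sequence $t_1>\dots>t_n$ with sum zero. Its \emph{gaps} are the numbers
$g_j:=t_j-t_{j+1}$. Put $f(j):=t_1+\dots+t_j$. The \emph{slack} of a set $B$ in a
vector $v$ is
\[
    s(B):=f(|B|)-v(B).
\]
If $v$ has sum zero and all slacks are non-negative, then $t_n\le v_a\le t_1$ for
all~$a$.

Non-negativity of the slacks alone will not be preserved by rides, so we exclude
certain patterns in addition. A \emph{trap} of $v$ is a triple $(A,W,i)$, where
$A$ and $W$ are disjoint, $|W|\in\{2,3\}$ and $1\le i<|W|$, such that
\[
    s(A\cup W')<6\,(|W|-1)\qquad\text{for all $W'\subseteq W$ with $|W'|=i$.}
\]
We call $v$ \emph{safe} if all slacks are non-negative and there is no trap.
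Safety does not depend on the order of the coordinates. The zero vector is safe
as soon as $f(j)\ge12$ for $1\le j\le n-1$.

In the following, $v$ arises from $v^-$ by one move, and $s^-$ denotes the slack
in~$v^-$.

\begin{lem}\label{lem:slack}
    Let $v^-$ be safe. If the move is a ride of size at least $4$, assume that all
    gaps are at least $9$. Then all slacks in $v$ are non-negative.
\end{lem}
\begin{proof}
    This is clear for transfers. Consider a ride of size $k$ and a set $B$. Let
    $B$ contain $i$ raised people, and let $h$ lowered people lie outside $B$. The
    sum over $B$ can only increase if $i,h\ge1$. Since $k\ge h+2$, we have
    $\gamma\le36/(h+2)$ and $\beta\ge18h/(h+2)$. Therefore
    \[
        v(B)-v^-(B)=h\gamma-(2-i)\beta\le\frac{18\,ih}{h+2}.
    \]
    Let $W$ be the set of these $i+h$ people, and let $A:=B\setminus W$. The
    members of $B\cap W$ have the $i$ smallest values of $v^-$ in $W$.

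    If $h=1$, the increase is at most $6i=6(|W|-1)$. Among the $i$-subsets $W'$ of
    $W$, the set $B\cap W$ maximizes $s^-(A\cup W')$. As $(A,W,i)$ is not a trap of
    $v^-$, we have $s^-(B)\ge6i$, as required.

    If $h\ge2$, then $k\ge4$, and the increase is at most $9ih/2$. The function
    $f(j)+9j^2/2$ is concave. With $j:=|A|$ we obtain
    \begin{align*}
        v^-(B)&\le\frac{h\,v^-(A)+i\,v^-(A\cup W)}{i+h}
        \le\frac{h\,f(j)+i\,f(j+i+h)}{i+h}\\
        &\le f(j+i)-\frac{9ih}{2}.
    \end{align*}
    Again $s^-(B)$ is at least the increase.
\end{proof}

It remains to show that no move creates a trap. The reason is that the members of
$W$ are far from everybody else. For a trap $(A,W,i)$, let
\[
    C:=[n]\setminus(A\cup W),\qquad \sigma:=s(A),\qquad u_a:=t_{|A|+1}-v_a.
\]
We call $u_a$ the \emph{depth} of $a$. The trap is \emph{isolated} if the
applicable one of the following two conditions holds.
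\begin{enumerate}
    \item[(I3)] $|W|=3$. Every member of $W$ is deeper than every member of $A$ by
    more than $18$, and every member of $C$ is deeper than every member of $W$ by
    more than $18$. Moreover, $s(A\cup W)<6$, and $s(A+w)<18$ for all $w\in W$.
    \item[(I2)] $|W|=2$. The depths are less than $-10$ in $A$, lie strictly
    between $5$ and $6$ in $W$, and exceed $21$ in $C$. Of any two members of $A$,
    one has depth less than $-16$. Of any two members of $C$, one has depth more
    than $27$. Moreover, $s(A\cup W)<1$, and $s((A\cup W)+z)<u_z-21$ for all
    $z\in C$.
\end{enumerate}

\begin{lem}\label{lem:isolated}
    Let all gaps equal $11$, and let all slacks in $v$ be non-negative. Then every
    trap of $v$ is isolated.
\end{lem}
\begin{proof}
    For a set $D$ of $d$ people we have
    \begin{align}
        0\le s(A\cup D)&=\sigma+u(D)-11\tbinom d2
            &&\text{if } D\cap A=\emptyset, \label{eq:out}\\
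        0\le s(A\setminus D)&=\sigma-u(D)-11\tbinom{d+1}2
            &&\text{if } D\subseteq A. \label{eq:in}
    \end{align}
    In particular, all depths in $A$ are at most $\sigma-11$.

    Let $W=\{a,b\}$. The trap gives $\sigma+u_a<6$ and $\sigma+u_b<6$,
    whereas~\eqref{eq:out} gives $\sigma+u_a+u_b\ge11$. Hence $5<u_a,u_b<6$,
    $\sigma<1$ and $\sigma+u(W)<12$. The remaining statements of (I2) follow
    from~\eqref{eq:in} with $d=1,2$ and from~\eqref{eq:out} with $d=2,3,4$.

    Now let $W=\{a,b,c\}$ with $u_a\le u_b\le u_c$. By~\eqref{eq:out},
    \[
        s(A\cup W)=\sigma+u(W)-33\ge0,\qquad
        u_z\ge66-\sigma-u(W)\quad\text{for all } z\in C.
    \]
    If $i=1$, then $\sigma+u_c<12$. This implies $u_a>9+\sigma$ and
    $\sigma+u(W)<36$. Hence $a$ is deeper than all of $A$ by more than $20$, we
    have $s(A\cup W)<3$, and $u_z>30>u_c+18$ for all $z\in C$.

    If $i=2$, then $\sigma+u_b+u_c<23$. This implies $10<u_a<12$, $\sigma<3$ and
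    $\sigma+u_c<13$. Hence all depths in $A$ are less than $-8$, we have
    $s(A\cup W)<u_a-10<2$, and $u_z>43-u_a>u_c+20$ for all $z\in C$.

    In both cases $s(A+w)\le\sigma+u_c<13$ for all $w\in W$, so (I3) holds.
\end{proof}

\begin{lem}\label{lem:notrap}
    If $v^-$ is safe, then $v$ has no isolated trap.
\end{lem}
\begin{proof}
    Suppose that $(A,W,i)$ is an isolated trap of $v$. Note that the values of $v$
    on $A$ are strictly larger than those on $W$, which are strictly larger than
    those on~$C$. Also, $s(A+w)<18$ for all $w\in W$.

    \emph{The move is a transfer.} Let it go from $a$ to $b$. If $a,b\in W$, then
    $s^-(A+a)\le s(A+a)-18<0$, which is impossible. So $a$ and $b$ are not both
    in~$W$. If $v_a<v_b$, we exchange these two coordinates of $v^-$ and also the
    names $a$ and $b$. In either case, $v$ now arises from a safe vector by moving a
    non-negative amount from $a$ to $b$, and $v_a\ge v_b$. This increases the sum
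    over a set $A\cup W'$ with $W'\subseteq W$ only if the set contains $b$ but
    not~$a$. Because $v_a\ge v_b$, that would force $a,b\in W$. Hence $(A,W,i)$ was
    already a trap of the safe vector, a contradiction.

    \emph{The move is a ride.} Let $k$ be its size. We use two observations.
    \begin{enumerate}
        \item[(R1)] In $v$, no lowered person is deeper than a raised person by
        more than $\beta+\gamma=18$.
        \item[(R2)] Let a set contain all lowered people. If it misses one raised
        person, its slack in $v$ is at least $\beta\ge6$. If it misses both, its
        slack is at least~$2\beta$.
    \end{enumerate}
    The first holds because the raised people had the smallest values of the group.
    The second holds because the slack in $v^-$ was non-negative. Since $(A,W,i)$
    is not a trap of $v^-$, there is a set $B=A\cup W'$ with $W'\subseteq W$,
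    $|W'|=i$ and $v(B)>v^-(B)$. Thus some raised person lies in $B$, and some
    lowered person lies outside~$B$.

    Assume first that $|W|=3$. By (R1) and (I3), both of these people lie in $W$.
    By (R1) again, nobody in $A$ is raised and nobody in $C$ is lowered. As
    $s(A\cup W)<6$, (R2) shows that both raised people lie in $W$. So
    $W=\{a,b,w\}$, where $a$ and $b$ are raised and $w$ is lowered. Now (R2) gives
    $2\beta\le s(A+w)<18$. Hence $k=3$ and $s(A+w)\ge12$, and the latter forces
    $i=2$. The ride decreased the sums over $A+w+a$ and $A+w+b$ by $6$, and both
    sets have slack less than $12$ in $v$. So both had slack less than $6$ in
    $v^-$. This makes $(A+w,\{a,b\},1)$ a trap of $v^-$, a contradiction.

    Assume now that $W=\{a,b\}$ and $B=A+a$. Suppose that somebody in $A$ is
    raised. By (R1) and (I2), nobody in $C$ is lowered, and therefore $b$ is
    lowered. Consider the second raised person. It is not in $C$, by (R2) for
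    $A\cup W$. It is not $a$, by (R2) for $A+b$. It is not in $A$ either, since
    then one raised person would have depth less than $-16$, while $u_b>5$,
    contrary to (R1).

    So nobody in $A$ is raised, and hence $a$ is raised. By (R1), all lowered people
    have depth less than $24$. By (I2), at most one of them lies in~$C$. Let $B'$ be
    the union of $A\cup W$ with the set of lowered people. Then (I2) gives
    $s(B')<3$, so by (R2) both raised people lie in $B'$. Thus $b$ is raised, and
    there is exactly one lowered person $z$ outside $B$. It follows that
    $0<v(B)-v^-(B)=\gamma-\beta$. Hence $k=3$, and the group of the ride is
    $\{a,b,z\}$. We obtain
    \[
        s^-(A+a)=s(A+a)+6<12,\qquad s^-(A+b)=s(A+b)+6<12.
    \]
    Also $s^-(A+z)\le s^-(A+a)$, because $v^-_z\ge v^-_a$. This makes
    $(A,\{a,b,z\},1)$ a trap of $v^-$, the final contradiction.
\end{proof}

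\begin{proof}[Proof of \thmref{upper}]
    Take the profile with all gaps equal to $11$. Then $f(j)=11j(n-j)/2$, so the
    zero vector is safe for $n\ge4$. By Lemmas~\ref{lem:slack},
    \ref{lem:isolated} and~\ref{lem:notrap}, every move leads from a safe vector to
    a safe vector. Hence the two-driver process always satisfies
    $\|v\|_\infty\le11(n-1)/2$. \thmref{split} gives
    \[
        \|x\|_\infty\le\frac12\cdot\frac n2+\frac1{36}\cdot\frac{11(n-1)}2.
        \qedhere
    \]
\end{proof}


\section{Number of Seats}
\label{sec:seats}

When the groups are small, the balances lie in a coarse lattice. Taking the
resulting rounding into account improves the arguments of both previous sections.
For three and for four seats, the two bounds then meet.

\begin{thm}\label{thm:seats}
    Both $U_3(n)$ and $G_3(n)$ equal $3n/8+O(1)$. Both $U_4(n)$ and $G_4(n)$ equal
    $7n/18+O(1)$.
\end{thm}

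\begin{proof}
    \emph{Lower bounds.} We claim that
    \begin{align*}
        \mu_3(m)&\ge4\tbinom m2+\lfloor(m-1)^2/4\rfloor
            &&\text{for } m\ge4,\\
        \mu_4(m)&\ge9\tbinom m2+\lfloor(m-1)(m-2)/6\rfloor
            &&\text{for } m\ge5.
    \end{align*}
    The initial values $26$ and $92$ are in~\eqref{eq:table}. In either line, let
    $\nu_m$ denote the rounded term. We have $\frac m{m-2}\binom{m-1}2=\binom m2$,
    and $\mu_k(m)$ is an integer. By \lemref{growth}, the induction step therefore
    only needs
    \[
        \delta_m:=\nu_m-\frac m{m-2}\,\nu_{m-1}<1.
    \]
    In the first line, $\delta_m=0$ for even $m$, and
    $\delta_m=\frac{m-1}{2(m-2)}$ for odd $m$. In the second line, if
    $m\not\equiv1\pmod3$, then $\nu_{m-1}=(m-2)(m-3)/6$ and $\delta_m\le\frac13$.
    Otherwise $\nu_{m-1}=(m-1)(m-4)/6$ and $\delta_m=\frac{2(m-1)}{3(m-2)}$. All
    these values are less than $1$ for $m\ge5$, which proves the claim.
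    Now~\eqref{eq:U} gives
    \[
        U_3(n)\ge\frac{2+1/4}{6}\,n-O(1),\qquad
        U_4(n)\ge\frac{9/2+1/6}{12}\,n-O(1),
    \]
    and the two coefficients are $3/8$ and $7/18$.

    \emph{Upper bounds.} With rides of size at most $3$, the two-driver process
    stays in $6\Z^n$. With rides of size at most $4$, it stays in $3\Z^n$. We use
    profiles with the following properties.
    \begin{itemize}
        \item Three seats: all $t_j$ lie in $6\Z$, and no two consecutive gaps
        equal $6$.
        \item Four seats: all $t_j$ lie in $3\Z$, all gaps are at least $9$, and no
        three consecutive gaps equal $9$.
    \end{itemize}
    To construct them, let $\eta$ be $6$ or $3$, and start with a sequence in
    $\eta\Z$ that has the periodic gaps $6,12$ or $9,9,12$, respectively. Translate
    it by a multiple of $\eta$ so that its sum lies in $[0,\eta n)$. Then subtract
    $\eta$ from as many final terms as needed to make the sum zero. This only
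    enlarges one gap. Both $t_1$ and $-t_n$ are $\bar gn/2+O(1)$, where $\bar g=9$
    for three seats and $\bar g=10$ for four seats. For large $n$, the zero vector
    is safe.

    We show that every trap of a vector $v\in\eta\Z^n$ with non-negative slacks is
    isolated. Let $(A,W,i)$ be a trap, let $j:=|A|$, and write $g:=g_{j+1}$. All
    slacks are multiples of~$\eta$.

    If $W=\{a,b\}$, then $\sigma+u_a$ and $\sigma+u_b$ are at most $6-\eta$. On the
    other hand, $s(A\cup W)\ge0$ gives $\sigma+u_a+u_b\ge g$. So
    $g\le12-2\eta$, which is false for both profiles.

    Hence $W=\{a,b,c\}$, say with $u_a\le u_b\le u_c$. With $g':=g_{j+2}$, the
    condition $s(A\cup W)\ge0$ reads
    \begin{equation}
        \sigma+u(W)\ge2g+g'. \label{eq:three}
    \end{equation}
    If $i=1$, then $\sigma+u_c\le12-\eta$, and~\eqref{eq:three} gives
    \[
        2g+g'+2\sigma\le3(12-\eta).
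    \]
    If $i=2$, then $\sigma+u_b+u_c\le g+12-\eta$. By~\eqref{eq:three} we get
    $u_a\ge g+g'-(12-\eta)$. Using $2u_a\le u_b+u_c$, we arrive at
    \[
        g+2g'+\sigma\le3(12-\eta).
    \]
    For three seats, both left-hand sides are at least $24$ and the right-hand side
    is $18$. So there is no trap at all. For four seats, both left-hand sides are at
    least $27$ and the right-hand side is $27$. So equality holds throughout, which
    means
    \[
        g=g'=9,\qquad\sigma=0,\qquad u_a=u_b=u_c=9.
    \]
    In particular, $s(A\cup W)=0$, and $s(A+w)=9$ for all $w\in W$. The gaps $g_j$
    and $g_{j+3}$, if they exist, are at least $12$. For $\ell\in A$, the inequality
    $s(A-\ell)\ge0$ gives $u_\ell\le-g_j\le-12$. For $z\in C$, the inequality
    $s((A\cup W)+z)\ge0$ gives $u_z\ge18+g_{j+3}\ge30$. Thus (I3) holds.

    By Lemmas~\ref{lem:slack} and~\ref{lem:notrap}, the process remains safe.
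    \thmref{split} now bounds the unfairness of the greedy algorithm by
    $n/4+\bar gn/72+O(1)$. This is $3n/8+O(1)$ for $\bar g=9$ and $7n/18+O(1)$ for
    $\bar g=10$.
\end{proof}


\section{Conclusion}

Carpooling with equal shares is easier, by a constant factor, than carpooling with
arbitrary shares. For $n\ge9$ we proved
\[
    0.399\,(n-1)<U(n)\le G(n)<\tfrac{29}{72}\,n<0.403\,n.
\]
For cars with two, three and four seats, the optimal leading constants are $1/4$,
$3/8$ and $7/18$. The first of these is due to \citet{Ajtai}.

A gap of less than one percent remains when the groups are unrestricted. The lower
bound cannot be tight as it stands, because \lemref{prime} improves it slightly at
every further prime power. We do not know whether $U(n)/n$ converges, nor whether
the greedy algorithm is optimal up to an additive constant for cars with five or
more seats.


\end{document}
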